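\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Metastability in the Togashi--Kaneko autocatalytic cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the four-species autocatalytic cycle of Togashi and Kaneko, in a reactor of volume $V$ that exchanges molecules with a reservoir at rate $D$. Their simulations show that, for small $DV$, two species die out and the surviving pair is occasionally replaced by the extinct one. We prove this picture as $V\to\infty$. The stationary measure concentrates on the states with an extinct pair if and only if $DV\log V\to0$. In this regime we compute its limit, and we show that on the time-scale $1/D$ the imbalance between the two surviving species is an explicit reflected diffusion. If $DV(\log V)^7\to0$, we prove that the switches between the two pairs converge to a two-state Markov chain, on the longer time-scale $2(1-e^{-2})(\log V)/D$.
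\end{abstract}

\section{Introduction}

The Togashi--Kaneko model \cite{TK} is a stochastic reaction network that has become a standard example of a reactor whose behavior is not described by its rate equations. Four species $X_1,\dots,X_4$, indexed modulo $4$, occupy a volume $V$. If $\eta_i$ is the number of molecules of $X_i$, the rules are the following:
\begin{enumerate}
\item[i)] the autocatalytic reaction $X_i+X_{i+1}\to2X_{i+1}$ occurs at rate $\eta_i\eta_{i+1}/V$;
\item[ii)] molecules of each species enter at rate $DV$, and each molecule leaves at rate $D$.
\end{enumerate}
The rate equations have a stable fixed point with four equal concentrations. The simulations of \cite{TK} show something else when $DV$ is small. The reactor is almost always in a \emph{1--3 rich state}, with $\eta_2=\eta_4=0$, or in a \emph{2--4 rich state}, with $\eta_1=\eta_3=0$. In the first one, a single incoming molecule of $X_2$ or $X_4$ can trigger a burst of reactions that exchanges the populations of $X_1$ and $X_3$. Much more rarely, the reactor passes from one rich state to the other. These phenomena are known as \emph{discreteness-induced transitions}.

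Most of the later analysis concerns solvable variants. Two-species versions reduce to Moran models, for which stationary laws and switching times can be computed \cite{BDM,SK}. Bibbona, Kim and Wiuf \cite{BKW} proved positive recurrence for a family of networks containing the original one. They also found the stationary measure in a parameter region that covers the two-species model, but not the four-species cycle. Asymmetric rates are considered in \cite{GP}, and closed networks with product stationary measures in \cite{HM}. For the cycle itself there is a Fokker--Planck estimate of the threshold in \cite{PT}. Fan, Yang and Yuan \cite{FYY} proved ergodicity of a Langevin approximation and studied the transition times by simulation. To our knowledge it has remained open to prove that the rich states of the original model dominate, to describe the stationary measure on them, and to find the switching time. The chain is not reversible, and no formula for its stationary measure is known.

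In this paper we answer these three questions. We find the exact condition under which the rich states dominate, and we show that the dynamics has two time-scales, separated by a factor $\log V$.

The key idea comes from the work of Bianchi, Dommers and Giardin\`a \cite{BDG} on the reversible inclusion process. They showed that mass passes between two sites at distance two through a \emph{tube} of configurations, in which only the site between them is also occupied. The transport in the tubes reduces to a linear electrical network. The series law for this network gives the time-scale, and its potential gives a test function on the whole configuration space. Rule i) is the interaction of a totally asymmetric inclusion process, and the same reduction applies to it. The Dirichlet principle used in \cite{BDG} needs reversibility and a known stationary measure. We insert the test function into the generator instead, and derive from stationarity alone the bounds needed outside the tubes. Tubes were used for closed non-reversible inclusion processes by Kim and Seo \cite{KS}. For the approach to metastability through resolvent equations see \cite{LMS2}, and for perturbed test functions see \cite{EK}.

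Section~\ref{s:model} contains the results and an outline of the proofs. Section~\ref{s:tubes} studies the tubes. The two time-scales are treated in Sections~\ref{s:first} and~\ref{s:second}.

\section{Model and results}\label{s:model}

\subsection{The Togashi--Kaneko model}

We measure time in units of $1/D$ and put $\eps=DV$. Let $e_i$ be the unit vectors of $\mathbb Z^4$ and $\eta^{i,i+1}=\eta-e_i+e_{i+1}$. The process $\eta(t)$ on $\mathbb N^4$ has generator $L=\eps^{-1}L_0+L_1$, where
\begin{align*}
L_0F(\eta)&=\sum_i\eta_i\eta_{i+1}[F(\eta^{i,i+1})-F(\eta)],\\
L_1F(\eta)&=\sum_iV[F(\eta+e_i)-F(\eta)]+\sum_i\eta_i[F(\eta-e_i)-F(\eta)].
\end{align*}
We call the jumps of $L_0$ \emph{reactions} and those of $L_1$ \emph{exchanges}. Any reaction constant $\kappa$ and inflow rate $\lambda$ common to the four species give the same generator, with $V=\lambda/D$ and $\eps=D/\kappa$. All limits are taken as $V\to\infty$, with $\eps=\eps_V>0$.

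The total number $N=\sum_i\eta_i$ is an $M/M/\infty$ queue. Hence the irreducible chain $\eta(t)$ has a unique stationary measure $\pi$, under which $N$ is Poisson with mean $4V$. The measure $\pi$ is invariant under cyclic shifts of the species. We denote the semigroup by $P_t$ and the norm of $L^1(\pi)$ by $\|\cdot\|_1$.

\subsection{Condensation and metastability}

The rich states form the set
\[
\cE=\{\eta_2=\eta_4=0\}\cup\{\eta_1=\eta_3=0\}.
\]
We follow two observables, both set to $0$ when $N=0$:
\[
z=\frac{\eta_1+\eta_3-\eta_2-\eta_4}{N},\qquad
\mathsf y=\frac{|\eta_1-\eta_3|+|\eta_2-\eta_4|}{N}.
\]
On $\cE\setminus\{0\}$, the sign $z=\pm1$ tells which pair is present, and $\mathsf y$ is the imbalance within that pair. Let
\[
\rho(dy)=\frac{2e^{2y}}{e^2-1}\,dy,\qquad y\in[0,1].
\]

\begin{theorem}[Metastable sets]\label{t:sets}
We have $\pi(\cE)\to1$ if and only if $\eps\log V\to0$. In this case, under $\pi$, the vector $\eta/4V$ converges in law to a uniformly chosen cyclic shift of
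\[
\Bigl(\frac{1+Y}2,\,0,\,\frac{1-Y}2,\,0\Bigr),
\]
where $Y$ has law $\rho$ and is independent of the shift.
\end{theorem}

\subsection{Results}

Let $T_t$ be the semigroup of the diffusion on $[0,1]$, reflected at $0$, with generator
\begin{equation}\label{e:A}
\cA g=\tfrac12(1-y)g''+(\tfrac12-y)g'=\tfrac12e^{-2y}\bigl((1-y)e^{2y}g'\bigr)'.
\end{equation}
The point $1$ is an entrance boundary. By \cite[Theorem 8.1.1]{EK}, $T_t$ is a Feller semigroup on $C[0,1]$, and the domain of $\cA$ is
\[
\mathcal D=\{g\in C[0,1]\cap C^2(0,1):\ \cA g\in C[0,1],\ g'(0+)=0\}.
\]

\begin{theorem}[First time-scale]\label{t:first}
Assume that $\eps\log V\to0$. Then, for all $g\in C[0,1]$ and $t\ge0$,
\[
\|P_t(g\circ\mathsf y)-(T_tg)\circ\mathsf y\|_1\to0 .
\]
In particular, for the stationary process, $\mathsf y(\eta(t))$ converges in finite-dimensional distributions to the stationary diffusion with generator $\cA$.
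\end{theorem}

The pair that is present changes only on a longer time-scale.

\begin{theorem}[Second time-scale]\label{t:second}
Assume that $\eps(\log V)^7\to0$, and let
\[
\Theta_V=2(1-e^{-2})\log V .
\]
Then
\[
\sup_{t\ge0}\|P_{\Theta_Vt}z-e^{-2t}z\|_1\to0 .
\]
In particular, for the stationary process, $z(\eta(\Theta_Vt))$ converges in finite-dimensional distributions to the stationary Markov chain on $\{-1,1\}$ that changes sign at rate one.
\end{theorem}

In the original units, the mean holding time of the limiting chain is $2(1-e^{-2})(\log V)/D$.

\subsection{Discussion}

\paragraph{Comparison with the inclusion process.}
The parameter $\eps$ plays the role of the diffusion parameter $d_N$ of \cite{BDG}, and the threshold in Theorem~\ref{t:sets} is the analogue of their condition $d_N\log N\to0$. In their model the mass sits on one site. Here the reservoir feeds the site opposite to a condensate, which does not react with it, and two macroscopic clusters coexist.

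\paragraph{The logarithm.}
When the smaller cluster has $k\ll V$ molecules, each burst acts on $k$ as one generation of a critical branching process, and the reservoir supplies immigration. The two effects put the process exactly at the border of recurrence, which is why $\Theta_V$ is logarithmic. A logarithm of similar origin appears in the critical zero-range process \cite{LMS1}.

\paragraph{Scope.}
Theorems~\ref{t:first} and~\ref{t:second} hold for $\pi$-typical initial states. We do not treat every initial state, longer cycles, or the unequal rates of \cite{TK2}. The exponent $7$ is not meant to be optimal, and we do not determine the switching time in the remaining logarithmic range of $\eps$.

\subsection{Outline of the proof}\label{s:outline}

Put $\ell=\log V$ and
\begin{gather*}
H_1=\eta_1\eta_3,\qquad H_2=\eta_2\eta_4,\qquad H=H_1+H_2,\qquad
\Lambda=(\eta_1+\eta_3)(\eta_2+\eta_4),\\
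Q=N^2-4H=2\Lambda+(\eta_1-\eta_3)^2+(\eta_2-\eta_4)^2,\qquad
x=\frac{H}{4V^2},\qquad y=\sqrt{(1-x)_+}.
\end{gather*}
The total rate of $L_0$ is $\Lambda$, and it vanishes exactly on $\cE$. The products $H_1,H_2$ are the well-known conserved quantities of the cyclic Lotka--Volterra equations, see e.g.\ \cite{CDPZ}. Here
\begin{equation}\label{e:LH}
L_0H_j=0,\qquad L_1H_1=V(\eta_1+\eta_3)-2H_1,\qquad L_1H=VN-2H,
\end{equation}
and similarly for $L_1H_2$. The \emph{tubes} are the four sets $\{\eta_i=0\}$. Reactions do not leave a tube, and an exchange from $\cE$ leads to a state in a tube. We write $\cI=\{H_1H_2>0\}$ for the complement of the tubes.

We shall see that the tubes make $x$ diffuse with generator
\begin{equation}\label{e:Ax}
\cA\chi=(1-2x)\chi'(x)+2(1-y)y^2\chi''(x).
\end{equation}
For $x\le1$ this is \eqref{e:A}, applied to $g(y)=\chi(1-y^2)$. Heuristically, each rich state is then a linear network of mass $\frac12$, with conductance $\frac14(1-y)\rho(dy)/dy$ at $y$. The two networks meet where the smaller cluster dies out, at $1-y\approx1/V$. By the series law each has resistance close to $\Theta_V$. Mass divided by capacity gives the switching time $\frac12\cdot2\Theta_V$. The proof takes the potential of this network, corrects it on the scale of single molecules, and extends it harmonically to the tubes. We then show that the result is an approximate eigenfunction of $L$.

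\paragraph{Conventions.}
Constants $c,C$ do not depend on $V$ or $\eps$, but may depend on fixed test functions. Dependence on a parameter $\delta$ is indicated, and $V$ is always large, depending on $\delta$. Let
\[
\cN=\{|N-4V|\le V^{2/3}\},\qquad \av F=\pi(F\one_{\cN}).
\]
Functions are only considered on $3V\le N\le5V$, where $H\le7V^2$ and $x\le2$, and they are bounded there by a fixed power of $V$. Reactions conserve $N$, and $\pi(|N-4V|\ge V^{2/3}-1)\le e^{-cV^{1/3}}$. Therefore, uniformly in $\eps$,
\begin{equation}\label{e:stat}
\|L(F\one_\cN)-\one_\cN LF\|_1=O(V^{-1}),\qquad\text{and so}\qquad\av{LF}=O(V^{-1}).
\end{equation}
On $\cN$ and at its neighbors, $Q=16V^2(1-x)+O(V^{5/3})$. On $\cE\cap\cN$ we have $\mathsf y=\sqrt Q/N=y+O(V^{-1/6})$. Exchanges have total rate at most $9V$. Any jump changes $H$ by at most $5V$, so it changes $H+U$ by a factor of at most $6$ if $U\ge V$.

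\section{Transport inside tubes}\label{s:tubes}

\subsection{The closed system}

Let $\zeta_0=\eta,\zeta_1,\dots$ be the jump chain of $L_0$, frozen after the step $R$ at which it reaches $\cE$. The reaction $i\to i+1$ changes $\eta_i\eta_{i+2}$ by $-\eta_{i+2}$ and $\eta_{i+1}\eta_{i+3}$ by $\eta_{i+3}$. Hence the increments in one step from $\eta\notin\cE$ satisfy $\Delta H_1\Delta H_2\le0$, $|\Delta H_j|\le H_j\wedge N$, and
\begin{equation}\label{e:inc}
\E\Delta H_j=0,\qquad \E(\Delta H_j)^2=H_j,\qquad
\E|\Delta H_1\Delta H_2|=\frac{4H_1H_2}{\Lambda}\le\sqrt{H_1H_2}.
\end{equation}
In particular, if $U\ge V$ and $\Phi(H_1,H_2)$ has second derivatives bounded by $A(H+U)^{-2}$, then
\begin{equation}\label{e:ito}
|L_0\Phi|\le CA\Lambda H(H+U)^{-2}.
\end{equation}

\begin{lemma}\label{l:mom}
Let $U\ge V$, $p\in\mathbb R$ and $m\le10V$. Then
\[
\E(H(\zeta_m)+U)^p\le C_p(H+U)^p,\qquad \E\max_{j\le m}(H(\zeta_j)-H)^2\le4mH .
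\]
If $\eta$ lies in a tube, then $R\le10V$ and $\E R\le2\sqrt Q$.
\end{lemma}

\begin{proof}
By \eqref{e:inc} and Taylor's formula, one step multiplies the mean of $(H+U)^p$ by at most $1+C_p/V$. The second bound is Doob's inequality. If $\eta_4=0$, every reaction lowers $\eta_1-\eta_3$ by one. Thus $R\le2N$ and $R\le\sqrt{Q(\zeta_0)}+\sqrt{Q(\zeta_R)}$. Since $Q(\zeta_m)$ is a martingale, Jensen's inequality concludes the proof.
\end{proof}

The next two lemmas describe the burst started by one molecule.

\begin{lemma}\label{l:R}
Let $\eta=(a,1,b,0)$ with $a,b\ge1$, and put $s=a-b$. Then
\[
\E R=2s_+^2/a+O(V^{7/8}).
\]
If $s\ge V^{7/8}$, then $\P(R>s)=1-b/a+O(V^{-1/5})$.
\end{lemma}

\begin{proof}
Let $s\ge V^{7/8}$. The coordinate $\eta_2$ moves up with probability $\eta_1/(\eta_1+\eta_3)$, and down otherwise. After $m\le s$ steps its drift is at least $(s-m)/5V$. Hence $R=m\le s$ forces a martingale with increments bounded by $2$ to be below $-ms/10V$ at time $m$. By Azuma's inequality,
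\[
\P(V^{2/5}<R\le s)\le\sum_{m>V^{2/5}}e^{-cmV^{-1/4}}=O(V^{-1}).
\]
The same sum bounds the probability that the homogeneous walk, started at $1$ with upward probability $a/(a+b)$, first hits $0$ after time $V^{2/5}$. The two upward probabilities differ by $O(m/V)$ at step $m$. So the walks can be coupled up to time $V^{2/5}$, with failure probability $O(V^{-1/5})$. The homogeneous walk hits $0$ with probability $b/a$, which proves the second claim.

For any $s$, the chain ends with $\eta_2=0$, because $\eta_3$ stays positive. Thus $Q(\zeta_R)=(s-R)^2$, while $Q(\zeta_0)=s^2+O(V)$. Lemma~\ref{l:mom} gives $\E|(s-R)^2-s^2|\le CV^{3/2}$, and so $\E\bigl||s-R|-|s|\bigr|\le CV^{3/4}$. It follows that
\[
\E R=2s_+\P(R>s)+O(V^{3/4}).
\]
This gives the first claim both for $s\ge V^{7/8}$ and for $s<V^{7/8}$.
\end{proof}

Let $Z_k$ have generating function $\E u^{Z_k}=(2-u)^{-k}$. It is a sum of $k$ independent geometric variables of mean $1$ and variance $2$.

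\begin{lemma}\label{l:GW}
Fix $k\ge1$ and let $\eta=(a,1,k,0)$ with $a/4V\to1$. Then $H(\zeta_R)/4V$ converges in law to $Z_k$.
\end{lemma}

\begin{proof}
The chain $\zeta$ is the jump chain of a pure death process $\eta_1(t)$ and an independent Yule process $\eta_3(t)$, both with unit individual rates. It stops at the first time $T$ at which $\eta_1+\eta_3=N$. By Lemma~\ref{l:R}, $\eta_3(T)\ge N/2$ with probability tending to one. Since $\E[\eta_1(T)\eta_3(T)]=ak$, the variable $\eta_1(T)$ is tight, and $\eta_3(T)/N\to1$ in probability.

Now $e^{-t}\eta_3(t)$ converges a.s.\ to a Gamma variable $W$ of shape $k$ \cite[Chapter III]{AN}. Hence $T-\log(N/W)\to0$ in probability. Given $W$, the variable $\eta_1(\log(N/W)+u)$ is asymptotically Poisson with mean $We^{-u}$. By monotonicity in $u$, the limit law of $\eta_1(T)$ is Poisson with random mean $W$. Its generating function is $\E e^{-(1-u)W}=(2-u)^{-k}$.
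\end{proof}

\subsection{The generator on the metastable sets}

A function $f$ on $\cE$ extends to the tubes by $\hat f(\eta)=\E f(\zeta_R)$. Then $L_0\hat f=0$ on the tubes, and $L\hat f=L_1\hat f$ is well defined on $\cE$.

\begin{proposition}\label{p:tube}
Let $U\in\{V,V^2\}$ and $v_U=V/(H+U)$. Assume that $|\varphi^{(j)}(H)|\le C(H+U)^{-j}$ for $j=1,2,3$, and let $f=z^e\varphi(H)$ with $e\in\{0,1\}$. Let $\eta\in\cE\cap\cN$, and assume $H>0$ if $e=1$. Then
\[
L\hat f(\eta)=z^e\cA\varphi+O\bigl(Vv_U^{3/2}+V^{7/8}v_U\bigr),
\]
where $\cA$ acts as in \eqref{e:Ax} on $x\mapsto\varphi(4V^2x)$.
\end{proposition}

\begin{proof}
By symmetry let $\eta=(a,0,b,0)$. If $a,b\ge1$, every exchange followed by the closed dynamics ends in a state with $z=1$. So it suffices to treat $e=0$. By \eqref{e:LH}, the exchanges of $X_1$ and $X_3$ contribute
\[
(VN-2H)\varphi'(H)+O(Vv_U^2).
\]

Suppose that $X_2$ enters, and write $h_m=H(\zeta_m)$, so that $h_0=H$. By \eqref{e:inc}, step $m<R$ changes $\varphi$ on average by
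\[
\tfrac12h_m\varphi''(h_m)+O\bigl(V(h_m+U)^{-2}\bigr).
\]
The derivative of $h\varphi''(h)$ is $O((h+U)^{-2})$. Lemma~\ref{l:mom} and the Cauchy--Schwarz inequality therefore give
\[
\E|h_m\varphi''(h_m)-H\varphi''(H)|\le C\sqrt V(H+U)^{-3/2}.
\]
Summing over at most $10V$ steps,
\[
\E\varphi(h_R)-\varphi(H)=\tfrac12H\varphi''(H)\,\E R+O(v_U^{3/2}).
\]
The inflow of $X_4$ is the same with $a$ and $b$ interchanged. If $H>0$, then by Lemma~\ref{l:R} the two values of $\E R$ add up to
\[
\frac{2(a-b)^2}{a\vee b}+O(V^{7/8})=\frac{16Vy^2}{1+y}+O(V^{7/8}).
\]
Multiply by the inflow rate $V$, and use $N=4V+O(V^{2/3})$ and $xy^2/(1+y)=(1-y)y^2$. This gives \eqref{e:Ax} with the stated error.
\end{proof}

\subsection{Excursions from the metastable sets}

The first lemma bounds the time spent outside $\cE$.

\begin{lemma}\label{l:window}
Let $\eps\ell\le1$ and $0<\delta\le\frac12$. Let $w=w(H)\ge0$, and let $w_*(H)$ be the infimum of $w(H')$ over $|H'-H|\le(H+V)/2$. Then
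\[
\av{w_*\one_{\cE^c}\one_{x\le1-\delta^2}}\le C_\delta\,\eps\ell
\Bigl(\av{w\one_\cE}+\frac{\av{w\Lambda}}{\eps V^2}\Bigr).
\]
\end{lemma}

\begin{proof}
Take $\eta\in\cN\setminus\cE$ with $x\le1-\delta^2$, so that $Q\ge15\delta^2V^2$. Run the process with generator $L_0$ until the time $\tau$ at which it reaches $\cE$ or completes $n=\lfloor\delta^2V/100\rfloor$ reactions. We claim that $\E\tau\le C_\delta\ell/V$.

If $\Lambda\ge\delta^2V^2$, both factors of $\Lambda$ stay above $\delta^2V/10$ up to $\tau$, and the claim follows. Otherwise, after a cyclic shift, $\eta_1-\eta_3\ge2\delta V$, and this difference stays above $\delta V$ up to $\tau$. Then $\eta_2$ is a walk with upward drift at least $\delta/5$ per jump, and $\eta_4$ is a walk with downward drift at least $\delta/5$ per jump. Each of them visits a level $j\ge1$ at most $C_\delta$ times on average, and leaves it at rate at least $\delta Vj$. Since $\eta_2+\eta_4>0$ before $\tau$, summing over $j\le5V$ proves the claim.

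By Markov's inequality and Lemma~\ref{l:mom}, the following event has probability at least $\frac12$: $\tau\le4C_\delta\ell/V$, and $H$ moves by at most $(H+V)/2$ up to $\tau$. Put $t_0=4C_\delta\eps\ell/V$. Until the first exchange, the full process is the closed one at speed $1/\eps$, and the exchange clock has the constant rate $4V+N$. Independently of the closed process, this clock does not ring before $t_0$ with probability at least $c_\delta$.

Let $A$ be the sum of the values of $w$ after each jump into $\cE\cap\cN$, plus $V^{-1}$ times the sum of its values before each reaction in $\cN$, during $[0,t_0]$. We have shown that $\E_\eta A\ge c_\delta w_*(\eta)$. Under $\pi$, the flux into a state equals the flux out of it. Hence
\[
\E_\pi A\le t_0\bigl(9V\av{w\one_\cE}+\av{w\Lambda}/\eps V\bigr),
\]
and the lemma follows.
\end{proof}

The second lemma bounds the cost of a correction supported on the tubes.

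\begin{lemma}\label{l:flux}
Let $\theta=\theta(H)>0$ change by a factor of at most $10$ in any jump. If $G=0$ on $\cI$ and $|G|\le\theta$, then
\[
\av{\one_{\cE^c}|L_1G|}+\eps^{-1}\av{\one_\cI|L_0G|}
\le C\av{V\theta\one_{\cE^c}}+\eps^{-1}\av{\one_\cI|L_0\theta|}+O(V^{-1}).
\]
\end{lemma}

\begin{proof}
Clearly $|L_1G|\le CV\theta$. The second term on the left is at most
\[
J=\eps^{-1}\Bigl\langle\one_\cI\sum_i\eta_i\eta_{i+1}(\theta\one_{\cI^c})(\eta^{i,i+1})\Bigr\rangle .
\]
Applying \eqref{e:stat} to $\theta\one_\cI$ gives
\[
J=\eps^{-1}\av{\one_\cI L_0\theta}+\av{L_1(\theta\one_\cI)}+O(V^{-1}).
\]
Finally, $L_1(\theta\one_\cI)$ vanishes on $\cE$ and is at most $CV\theta$ elsewhere.
\end{proof}

\section{Dynamics on the first time-scale}\label{s:first}

In Sections~\ref{s:out1} and~\ref{s:test1} we assume that $\eps\ell\to0$.

\subsection{Bounds outside tubes}\label{s:out1}

\begin{lemma}\label{l:out1}
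For every $\delta\in(0,\frac12]$,
\[
\frac{\av{H\Lambda\one_\cI}}{\eps V^4}\to0,\qquad
\av{\one_{\cE^c}\one_{\delta\le x\le1-\delta^2}}\to0 .
\]
\end{lemma}

\begin{proof}
By \eqref{e:inc} and $|\Delta H_j|\le H_j$, we have $L_0H_j^{3/2}\ge c\Lambda\sqrt{H_j}$. Also $|L_1H_j^{3/2}|\le CV^3$. So \eqref{e:stat} yields
\begin{equation}\label{e:sqrt}
\av{\sqrt H\Lambda}\le C\eps V^3 .
\end{equation}
Hence $\av{x\Lambda}\le C\eps V^2$, and the second claim follows from Lemma~\ref{l:window} with $w=x$.

For the first claim put $P=H_1H_2$ and $u(P)=P\log(V^5/P)$, with $u(0)=0$. The reaction $i\to i+1$ changes $P$ by $\eta_{i+2}\eta_{i+3}(\eta_i-\eta_{i+1}-1)$. Thus $L_0P=-4P$, and a reaction at most doubles $P$. Since $u'\ge\frac12$ and $u''=-1/P$, on $\cI$ we have
\[
L_0u(P)\le-2P-\tfrac14\sum_i\eta_{i+2}\eta_{i+3}(\eta_i-\eta_{i+1}-1)^2\le-\tfrac18H\Lambda .
\]
In the last step we used the identity $H\Lambda=\sum_i\eta_{i+2}\eta_{i+3}(\eta_i^2+\eta_{i+1}^2)$, and the bound $p^2+q^2\le2(p-q-1)^2+4pq$ for positive integers $p,q$. On the tubes $L_0u(P)=0$. Moreover, $u$ is increasing and $5\ell$-Lipschitz on the relevant integers, so
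\[
L_1u(P)\le5\ell V\bigl(H_1(\eta_2+\eta_4)+H_2(\eta_1+\eta_3)\bigr)\le5\ell V\sqrt H\Lambda .
\]
By \eqref{e:stat} and \eqref{e:sqrt}, $\eps^{-1}\av{H\Lambda\one_\cI}\le C\eps\ell V^4+O(V^{-1})$.
\end{proof}

\subsection{Construction of the test function}\label{s:test1}

\begin{proposition}\label{p:first}
For $\chi\in C^3[0,2]$ there are functions $F$ with $|F-\chi(x)|\le C/V$ and
\[
\av{|LF-\cA\chi(x)|}\to0 .
\]
\end{proposition}

\begin{proof}
Let $f=\chi(x)$ on $\cE$. Put $F=\hat f$ on the tubes and $F=\chi(x)$ on $\cI$, and let $G=F-\chi(x)$. On $\cE\cap\cN$, Proposition~\ref{p:tube} with $U=V^2$ gives $LF=\cA\chi+O(V^{-1/8})$.

On the tubes, Taylor's formula and Lemma~\ref{l:mom} give
\[
|G|\le\frac C{V^4}\,\E\sum_{m<R}H(\zeta_m)\le\frac CV\min\Bigl(x,\frac{\sqrt Q}V\Bigr).
\]
Fix a small $\delta$. Choose a smooth function $\kappa:[0,2]\to[\delta,1]$, equal to $1$ on $[2\delta,1-2\delta^2]$ and to $\delta$ outside $[\delta,1-\delta^2]$. Then $|G|\le\theta:=C\kappa(x)/V$, with $C$ independent of $\delta$. On $\cE^c$,
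\[
LF=L_1\chi(x)+L_1G+\eps^{-1}\one_\cI\bigl(L_0\chi(x)+L_0G\bigr).
\]
By \eqref{e:LH}, $L_1\chi(x)=(1-2x)\chi'(x)+o(1)$. This differs from $\cA\chi$ by at most $C\kappa+o(1)$. By \eqref{e:ito}, $|L_0\chi(x)|+|L_0\theta|\le C_\delta H\Lambda/V^4$. Lemma~\ref{l:flux} now gives
\[
\av{\one_{\cE^c}|LF-\cA\chi|}\le C\av{\kappa\one_{\cE^c}}+C_\delta\frac{\av{H\Lambda\one_\cI}}{\eps V^4}+o(1).
\]
By Lemma~\ref{l:out1} the right side is at most $C\delta+o(1)$, and $\delta$ is arbitrary.
\end{proof}

These test functions are enough to identify the limit.

\begin{lemma}\label{l:core}
The range of $\cA$ on $\mathcal D$ consists of the $\beta\in C[0,1]$ with $\rho(\beta)=0$. The functions $y\mapsto\chi(1-y^2)$, with $\chi\in C^3[0,2]$, are dense in $\mathcal D$ for the graph norm.
\end{lemma}

\begin{proof}
The equation $\cA g=\beta$ with $g'(0)=0$ reads
\[
g'(y)=\frac{2e^{-2y}}{1-y}\int_0^y\beta(u)e^{2u}\,du .
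\]
So $g$ is bounded exactly when $\rho(\beta)=0$, and then $|g'|\le C\sup|\beta|$. Approximating $\beta$ by smooth centered functions, we may assume that $g$ is smooth on $[0,1]$. Multiply $g(y)-g(0)-g''(0)y^2/2$ by a smooth cutoff at scale $\gamma$ around $0$, and subtract the result from $g$. This changes $g$ by $O(\gamma)$ in $C^2$. The new function is smooth in $x=1-y^2$ and affine near $x=1$, so it extends smoothly to $[0,2]$.
\end{proof}

\subsection{Proofs of Theorems~\ref{t:sets} and~\ref{t:first}}

\begin{proof}[Proof of Theorem~\ref{t:sets}]
Let $\eps\ell\to0$. Proposition~\ref{p:first} and \eqref{e:stat} give $\av{\cA\chi}\to0$ for all $\chi\in C^3[0,2]$. By Lemma~\ref{l:core}, the law of $y$ under $\pi$ converges to $\rho$. Since $\rho$ has no atom at $0$ or $1$, Lemma~\ref{l:out1} gives $\pi(\cE)\to1$. On $\cE\cap\cN$, the vector $\eta/4V$ is within $o(1)$ of a cyclic shift of $(\frac{1+y}2,0,\frac{1-y}2,0)$. The invariance of $\pi$ under shifts identifies the limit.

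Conversely, let $\pi(\cE)\to1$. By \eqref{e:LH} and \eqref{e:stat}, $\av x\to\frac12$. Hence $\cE\cap\cN\cap\{x\le\frac34\}$ has measure at least $\frac14$ for large $V$. Up to a shift, a state in this set is $(a,0,b,0)$ with $a-b\ge V$. Add one molecule of $X_2$. Then $\P(R\ge V)\ge\frac16$, by Lemma~\ref{l:R} if $b\ge1$, and because $R=a$ if $b=0$.

In this tube $\Lambda\le5V\eta_2$ and $L_0\eta_2\le5V\eta_2$. So the closed process makes on average at most $e^{5Vt}$ reactions by time $t$. With probability at least $\frac17$, it is therefore still outside $\cE$ at time $\ell/10V$. With probability at least $e^{-9}$ there is no exchange during a time $1/V$. Thus the full process needs a mean time of at least $c\min(\eps\ell,1)/V$ to return to $\cE$. The measure $\pi(\cE^c)$ is the sum, over the jumps leaving $\cE$, of their stationary flux times the mean return time. Hence $\pi(\cE^c)\ge c\min(\eps\ell,1)$, which forces $\eps\ell\to0$.
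\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:first}]
We use the following approximation theorem \cite[Theorem 1.6.1]{EK}. Let $T_n(t)$ and $T(t)$ be strongly continuous contraction semigroups on Banach spaces $B_n$ and $B$, with generators $A_n$ and $A$. Let $\iota_n:B\to B_n$ be uniformly bounded linear maps. Suppose that for each $g$ in a core of $A$ there are $g_n$ with $\|g_n-\iota_ng\|\to0$ and $\|A_ng_n-\iota_nAg\|\to0$. Then $\|T_n(t)\iota_ng-\iota_nT(t)g\|\to0$ for all $g\in B$ and $t\ge0$.

Take $B=C[0,1]$, $B_n=L^1(\pi)$ and $\iota_ng=g\circ\mathsf y$. Lemma~\ref{l:core} provides the core. By Theorem~\ref{t:sets}, $\mathsf y-y\to0$ in probability. So Proposition~\ref{p:first} and \eqref{e:stat} show that the finitely supported functions $F\one_\cN$ are suitable approximations. The finite-dimensional distributions converge by the Markov property, stationarity, and induction on the number of times.
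\end{proof}

\section{Dynamics on the second time-scale}\label{s:second}

In this section $\eps\ell^7\to0$. We write $v=V/(H+V)$, and we let $k$ be the integer nearest to $H/4V$. Then $v\asymp1/(1+k)$. On $\cE\cap\cN$, bounded values of $k$ equal the size of the smaller cluster when $V$ is large.

\subsection{Bounds outside tubes}

The test function will be singular near $H=0$, so we need weighted bounds. Define
\[
M_E=\av{Vv\one_\cE},\qquad M_O=\av{Vv\one_{\cE^c}\one_{x\le3/4}},\qquad
M_R=\frac{\av{v\Lambda}}{\eps V},\qquad M_I=\frac{\av{v\Lambda\one_\cI}}{\eps V}.
\]

\begin{lemma}\label{l:out2}
We have
\[
M_R\le C(1+M_E),\qquad M_O+M_I\le C\eps\ell^4(1+M_E)+O(V^{-1}).
\]
\end{lemma}

\begin{proof}
All four quantities are finite and $\eps\ell^4\to0$. So it is enough to prove
\begin{align}
M_O&\le C\eps\ell(M_E+M_R),\label{e:M1}\\
M_R&\le C(1+M_E+M_O+M_I),\label{e:M2}\\
M_I&\le C\ell^3(M_O+\eps M_R)+O(V^{-1}).\label{e:M3}
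\end{align}
The bound \eqref{e:M1} is Lemma~\ref{l:window} with $w=Vv$ and $\delta=\frac12$.

For \eqref{e:M2}, let $g=V^{-1}\E\sum_{m<R}v(\zeta_m)$ on the tubes, and $g=0$ on $\cI$. Then $0\le g\le Cv$ by Lemma~\ref{l:mom}, and $L_0g=-v\Lambda/V$ on the tubes. By \eqref{e:stat},
\[
M_R-M_I=\av{L_1g}+\eps^{-1}\av{\one_\cI L_0g}+O(V^{-1}).
\]
The set $\cE$ contributes at most $CM_E$. For the rest we apply Lemma~\ref{l:flux} with $\theta=Cv$. We use that $|L_0v|\le Cv\Lambda/V$ by \eqref{e:ito}, and that $Vv\le C$ for $x>\frac34$.

For \eqref{e:M3}, let $K=A\ell^2$ with $A$ a large constant, and let $u(h)=h\log(V^3/h)$, with $u(0)=0$. On the integers of $[0,7V^2]$, $u$ is increasing and $3\ell$-Lipschitz, and $\ell h/2\le u(h)\le3\ell h$. Define $W=\min(W_1,W_2,W_3)$, where
\[
W_1=\frac{Ku(H_2)}{H_1+V},\qquad W_2=\frac{Ku(H_1)}{H_2+V},\qquad W_3=\log(1+H_1)+\log(1+H_2).
\]
Then $W\le5\ell$, and $W=0$ on the tubes. We claim that
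\begin{equation}\label{e:W}
L_0W\le-c\,\frac{v\Lambda}V\one_\cI,\qquad
L_1W\le C\ell^3\Bigl(Vv\one_{\cE^c}\one_{x\le3/4}+\frac{v\Lambda}V\Bigr).
\end{equation}
By \eqref{e:stat}, this implies \eqref{e:M3}. On the tubes $L_0W=0$, and on $\cE$ also $L_1W=0$. At a state where $W=W_j$, we have $L_0W\le L_0W_j$ and $L_1W\le L_1W_j$. By symmetry, two cases remain.

\emph{Case $W=W_1$ and $\eta\notin\cE$.} Put $\gamma=1/(H_1+V)$. From $W_1\le5\ell$ we get $H_2\gamma\le10/K$, so $\gamma\asymp v/V$. On $\cI$, \eqref{e:inc} and $u''(h)=-1/h$ give $\E\Delta u(H_2)\le-\frac14$. Therefore
\begin{align*}
\E\Delta\bigl(u(H_2)\gamma\bigr)
&=\gamma\,\E\Delta u(H_2)+u(H_2)\,\E\Delta\gamma+\E[\Delta u(H_2)\Delta\gamma]\\
&\le-\frac\gamma4+C\ell H_1H_2\gamma^3+C\ell\gamma^2\sqrt{H_1H_2}
\le\gamma\Bigl(-\frac14+\frac{C\ell}K+\frac{C\ell}{\sqrt K}\Bigr).
\end{align*}
This is at most $-\gamma/8$ if $A$ is large, which gives the first bound in \eqref{e:W}.

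Among the exchanges, only inflows of $X_2,X_4$ and outflows of $X_1,X_3$ increase $W_1$. Hence
\[
L_1W_1\le CK\ell\gamma\bigl(V(\eta_2+\eta_4)+H_2\bigr)\le C\ell^3v(\eta_2+\eta_4).
\]
If $x\le\frac34$, we use $\eta_2+\eta_4\le5V$. If $x>\frac34$, then $H_1\ge V^2$, so $\eta_1+\eta_3\ge2V$ and $\eta_2+\eta_4\le\Lambda/2V$. This gives the second bound.

\emph{Case $W=W_3$ and $\eta\in\cI$.} By \eqref{e:inc},
\[
L_0W_3\le-c\Lambda(H_1^{-1}+H_2^{-1})\le-cv\Lambda/V.
\]
From $W_3\le W_1\wedge W_2$ we get $H_1\wedge H_2\ge c(H+V)W_3/K\ell$. Thus
\[
L_1W_3\le\frac{VN}{H_1\wedge H_2}\le\frac{CK\ell}{W_3}\,Vv .
\]
Since $W_3\ge1$, this suffices for $x\le\frac34$. If $x>\frac34$, then $W_3\ge\ell$ and $\Lambda\ge4\sqrt{H_1H_2}\ge cV^2/\sqrt K$. In that case $L_1W_3\le CK^{3/2}v\Lambda/V$. This completes the proof of \eqref{e:W}.
\end{proof}

\subsection{Construction of the test function}

\paragraph{The potential on the scale of single molecules.}
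For integers $k\ge0$ let
\[
\cK\psi(k)=\psi(k+1)+\E\psi(Z_k)-2\psi(k),\qquad p(k)=\frac1{(k+1)\log^2(k+2)} .
\]
We call $\psi\in C^3[0,\infty)$ \emph{admissible with slope $\alpha$} if $|\psi^{(j)}(r)|\le C(1+r)^{-j}$ for $j=1,2,3$, and if $r\psi'(r)\to\alpha$ and $r^2\psi''(r)\to-\alpha$ as $r\to\infty$. The variable $Z_k$ has mean $k$, variance $2k$ and $\E|Z_k-k|^3\le Ck^{3/2}$, and $\P(Z_k\le k/2)\le e^{-ck}$. So Taylor's formula gives, for admissible $\psi$,
\begin{equation}\label{e:K}
\cK\psi(k)=\psi'(r)+r\psi''(r)+O\bigl((1+k)^{-3/2}\bigr),\qquad |r-k|\le\tfrac12,\ r\ge0 .
\end{equation}

\begin{lemma}\label{l:psi}
There is an admissible $\psi_1$ with $\cK\psi_1(k)\ge cp(k)$ for all $k$. There is an admissible $\psi_2$ with slope $1$ such that $\cK\psi_2(k)=2\psi_2(0)\one_{k=0}$.
\end{lemma}

\begin{proof}
We use the classical iteration of linear fractional generating functions \cite[Chapter I]{AN}. Let $u_n=n/(n+1)$, so that $(2-u_n)^{-1}=u_{n+1}$. For a bounded nondecreasing sequence $\nu_n\ge0$, put
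\[
\psi_\nu(r)=\sum_{n\ge0}\frac{\nu_n}{n+2}(1-u_n^r).
\]
Here $u_0^r$ stands for a fixed smooth function equal to $1$ at $r=0$ and to $0$ for $r\ge1$. For $n\ge1$ we have $\frac1{n+1}\le-\log u_n\le\frac1n$. Differentiating term by term and comparing with an integral gives the required bounds on the derivatives. For $j=1,2$ it also gives
\[
(-1)^{j-1}r^j\psi_\nu^{(j)}(r)\to\nu_\infty\int_0^\infty s^{-j-1}e^{-1/s}\,ds=\nu_\infty .
\]
So $\psi_\nu$ is admissible with slope $\nu_\infty=\lim\nu_n$.

The operator $\cK$ maps $1-u^k$ to $(2-u)u^k-(2-u)^{-k}$. With $\nu_{-1}=0$, it follows that
\[
\cK\psi_\nu(k)=\sum_{n\ge0}\nu_n\Bigl(\frac{u_n^k}{n+1}-\frac{u_{n+1}^k}{n+2}\Bigr)
=\sum_{n\ge0}(\nu_n-\nu_{n-1})\frac{u_n^k}{n+1}.
\]
For $\psi_1$ take $\nu_n-\nu_{n-1}=p(n)$, which is summable, and keep only the terms with $k\le n\le2k$. For $\nu\equiv1$ we get $\cK\psi_\nu=\one_{k=0}$ and $\psi_\nu(0)=0$. So we can take $\psi_2=\psi_\nu+\frac12$.
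\end{proof}

\paragraph{Extension to all configurations.}
Put
\[
M=\av{Vp(k)\one_\cE},\qquad \beta_0(y)=1+\frac{y^2}{(1+y)^2}.
\]
Note that $M_E\le C\ell^2M$.

\begin{proposition}\label{p:second}
Let $\psi$ be admissible with slope $\alpha$, let $\chi\in C^3[0,2]$ with $\chi(0)=0$, and let $e\in\{0,1\}$. There are functions $F$ with $|F|\le C\ell$ and $F=z^e(\psi(Vx)+\chi(x))$ on $\cE$, such that
\[
\av{|LF-\one_\cE z^e\,\Gamma|}=o(1+M),
\]
where
\[
\Gamma=V\bigl(\cK\psi(k)-2e\psi(0)\one_{k=0}\bigr)-\alpha\beta_0(y)+\cA\chi(x).
\]
\end{proposition}

\begin{proof}
Let $\varphi(H)=\psi(Vx)+\chi(x)$, and $f=z^e\varphi(H)$ on $\cE$. If $e=0$, put $\Phi=\varphi(H)$. If $e=1$, put
\[
\Phi=\omega\,\vartheta(H/V)\,\varphi(H),\qquad \omega=(H_1-H_2)/H,
\]
where $\vartheta$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. Define $F=\hat f$ on the tubes and $F=\Phi$ on $\cI$, and let $G=F-\Phi$.

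\emph{The metastable sets.} Fix a large integer $k_0$, and first let $k\ge k_0$. We apply Proposition~\ref{p:tube} with $U=V$. With $r=Vx$, we have on $\cN$
\[
\cA[\psi(Vx)]=V\bigl(\psi'(r)+r\psi''(r)\bigr)-2r\psi'(r)-\frac{1+2y}{(1+y)^2}\,r^2\psi''(r)+o(1).
\]
The second and third terms add up to $-\alpha\beta_0(y)$, with an error that vanishes as $r\to\infty$. By \eqref{e:K},
\[
|LF-z^e\Gamma|\le CV(1+k)^{-3/2}+CV^{7/8}(1+k)^{-1}+\gamma(k_0)+o(1),
\]
where $\gamma(k_0)\to0$ as $k_0\to\infty$. The first two terms are at most $(Ck_0^{-1/4}+o(1))Vp(k)$.

Now let $k<k_0$. Up to a shift, $\eta=(a,0,k,0)$ with $a/4V\to1$. We compute $LF$ up to $o(V)$. By Lemma~\ref{l:mom}, $H(\zeta_R)/V$ has bounded second moment after any exchange, which gives the uniform integrability needed below.
\begin{itemize}
\item Exchanges of $X_1$ and outflows of $X_3$ contribute $o(V)$. So does an inflow of $X_4$, which is at once converted to $X_1$ with probability $a/(a+k)$.
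\item An inflow of $X_3$ contributes $V(\psi(k+1)-\psi(k))+o(V)$.
\item If $k\ge1$, an inflow of $X_2$ preserves $z$, and by Lemma~\ref{l:GW} it contributes $V(\E\psi(Z_k)-\psi(k))+o(V)$.
\item If $k=0$, an inflow of $X_2$ converts every molecule to $X_2$, and it contributes $-2eV\psi(0)$.
\end{itemize}
Thus $LF-z^e\Gamma=o(V)$ for $k<k_0$. Letting $V\to\infty$ and then $k_0\to\infty$, we obtain $|LF-z^e\Gamma|=o(1+Vp(k))$ uniformly on $\cE\cap\cN$.

\emph{The other configurations.} On a tube, $\Phi$ is a function of $H$ with second derivative $O((H+V)^{-2})$. On $\cE$ we have $|f-\Phi|\le C\one_{H\le2V}\le Cv$. Hence Lemma~\ref{l:mom} gives $|G|\le Cv$. On $\cE^c$,
\[
LF=L_1\Phi+L_1G+\eps^{-1}\one_\cI(L_0\Phi+L_0G).
\]
By Lemma~\ref{l:flux}, the terms with $G$ contribute at most $C(M_O+\pi(\cE^c)+M_I)+O(V^{-1})$.

The derivatives of $\Phi$ of order $j=1,2$ in $(H_1,H_2)$ are $O(\ell(H+V)^{-j})$. So $|L_0\Phi|\le C\ell v\Lambda/V$ and $|L_1\Phi|\le C\ell Vv$. For $x>\frac34$ we need a better bound on $L_1\Phi$. If $e=0$, it is $O(1)$. If $e=1$, then \eqref{e:LH} gives
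\[
L_1\Phi=\omega\varphi'(H)(VN-2H)+\frac{2V\varphi(H)}{H^2}\bigl((\eta_1+\eta_3)H_2-(\eta_2+\eta_4)H_1\bigr)+O(\ell/V).
\]
The last bracket is at most $N\Lambda/4$ in absolute value. In both cases, therefore, $|L_1\Phi|\le C+C\ell v\Lambda/V$ for $x>\frac34$. Altogether,
\[
\av{\one_{\cE^c}|LF|}\le C\pi(\cE^c)+C\ell(M_O+M_I+\eps M_R)+o(1)\le C\eps\ell^5(1+M_E)+o(1),
\]
by Theorem~\ref{t:sets} and Lemma~\ref{l:out2}. Since $M_E\le C\ell^2M$ and $\eps\ell^7\to0$, this is $o(1+M)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:second}}

We first apply Proposition~\ref{p:second} with $e=0$, $\psi=\psi_1$ and $\chi=0$. Together with \eqref{e:stat} and Lemma~\ref{l:psi}, it gives $cM\le C+o(1+M)$. Hence $M$ is bounded, and the error in Proposition~\ref{p:second} is $o(1)$.

The function $e^{2y}y^2/(1+y)^2$ is the derivative of $e^{2y}(y-1)/(2+2y)$. Therefore
\[
\lambda:=\rho(\beta_0)=1+\frac1{e^2-1}=\frac1{1-e^{-2}},\qquad \Theta_V=\frac{2\ell}\lambda .
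\]
Fix $\delta>0$. By Lemma~\ref{l:core} there is $\chi\in C^3[0,2]$ with $\chi(0)=0$ and $|\cA\chi-\beta_0+\lambda|\le\delta$ for $x\in[0,1]$. Let $F$ be given by Proposition~\ref{p:second} for this $\chi$, with $e=1$ and $\psi=\psi_2$. The first term of $\Gamma$ vanishes by Lemma~\ref{l:psi}, and $\pi(\cE)\to1$. So
\[
\limsup\av{|LF+\lambda z|}\le\delta .
\]

Put $\bar F=F\one_\cN/\ell$. It is uniformly bounded. We have $\psi_2(r)/\log r\to1$, and by Theorem~\ref{t:sets} the limit law of $x$ has no atom at $0$. Hence $\|\bar F-z\|_1\to0$. Using \eqref{e:stat} and $\lambda\ge1$, we obtain
\[
\limsup\|\Theta_VL\bar F+2\bar F\|_1\le2\delta .
\]
The semigroup $P_t$ is a contraction on $L^1(\pi)$, and
\[
P_{\Theta_Vt}\bar F-e^{-2t}\bar F=\int_0^te^{-2(t-s)}P_{\Theta_Vs}(\Theta_VL\bar F+2\bar F)\,ds .
\]
Thus $\limsup\sup_t\|P_{\Theta_Vt}z-e^{-2t}z\|_1\le\delta$. Letting $\delta\to0$ proves the first claim.

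Finally, $\pi(z=\pm1)\to\frac12$ for each sign. So the first claim says that the probability of finding the same sign after time $\Theta_Vt$ converges to $\frac12(1+e^{-2t})$, in $L^1(\pi)$ as a function of the initial state. The Markov property and stationarity then give the finite-dimensional distributions. \qed

\end{document}
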